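\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title{Worst Unstable Hilbert Points for an Arbitrary Hilbert Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{abstract}
C.~Lee described the worst unstable points of the Hilbert schemes of points and of hypersurfaces with points. We determine them for every Hilbert polynomial by a finite recursion, and we make the answer explicit in several wide ranges. Computing them is NP-hard under randomized reductions, already for surfaces of degree three in $\PP^4$. For every Hilbert polynomial, we also prove that the whole Hesselink stratification stabilizes, and we decide when the worst unstable points are $K$-semistable and when they have maximal regularity.
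\end{abstract}
\maketitle

\section{Introduction}
Fix an algebraically closed field $k$ of any characteristic, and put $S=k[x_0,\ldots,x_r]$. Let $P$ be the Hilbert polynomial of a nonempty closed subscheme of $\PP^r$ of dimension $n<r$ and degree $e$, and let $g_P$ be its Gotzmann number. For each $d\geq g_P$, the top exterior power of the degree $d$ part of an ideal gives an $\mathrm{SL}_{r+1}$-equivariant embedding
\[
\HH=\mathrm{Hilb}^P(\PP^r)\hookrightarrow\PP\Big(\bigwedge\nolimits^{\dim S_d-P(d)}S_d\Big).
\]
An unstable point has a Kempf index and a conjugacy class of adapted 1-parameter subgroups \cite{Kempf}. These two invariants define the Hesselink stratification \cite{Hesselink}. The following notion is due to Lee \cite{Lee}.

\begin{definition}
A point of $\HH$ is \emph{worst unstable with respect to $d$} if its Kempf index in the $d$-th embedding is the largest one on $\HH$. It is \emph{worst unstable} if this holds for all $d\gg0$.
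\end{definition}

We number the variables in the order opposite to that of \cite{Lee}. The main result of that paper then reads as follows.

\begin{theorem}[{\cite[Theorems 4.3 and 5.4]{Lee}}]\label{lee}
Suppose that
\begin{equation}\label{special}
P(t)=\binom{t+r}{r}-\binom{t+r-\gamma}{r}+p,\qquad \gamma,p\in\mathbb{N}.
\end{equation}
If $\gamma=0$, the ideal of a worst unstable point is, in suitable coordinates, of the form $(x_1,\ldots,x_r)^{l+1}+SW$, where $W$ has maximal Kempf index in a Grassmannian of $k[x_1,\ldots,x_r]_l$. If $\gamma>0$, it is $x_r^\gamma(x_r,I')$ with $I'\subset k[x_0,\ldots,x_{r-1}]$ of the preceding form.
\end{theorem}

The proof for $\gamma>0$ rests on Murai's work on Gotzmann sets \cite{Murai}. Condition \eqref{special} excludes every dimension $1\leq n\leq r-2$, so it excludes all space curves. We know of no later extension of Theorem~\ref{lee}. The aim of this paper is to remove \eqref{special}.

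For every $P$, the worst unstable locus is a finite union of closed orbits of strongly stable ideals (Lemma~\ref{borel}). We cut such an ideal into finite sets of monomials, its \emph{layers}, one for each dimension $n,\ldots,0$. Theorem~\ref{recursion} finds all worst unstable points by choosing the layers in this order, with no reference to $d$ and no backtracking. We then make the choices explicit.
\begin{itemize}
\item If some point of $\HH$ lies between two consecutive infinitesimal neighborhoods of an $n$-plane, then every worst unstable point does, and its generic transversal structure has maximal Kempf index in a Grassmannian. The hypothesis is a simple numerical condition on $P$ (Theorem~\ref{sandwich}). It follows that the case $n=r-1$ always reduces to $\PP^{r-1}$ (Corollary~\ref{divisor}). These two statements contain Theorem~\ref{lee}.
\item The layers obey a greedy rule whenever that rule can be carried to the end (Theorem~\ref{greedy}). This is so under explicit quadratic inequalities on the Gotzmann coefficients of $P$ (Corollary~\ref{range}).
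\item For curves of any degree and genus in any $\PP^r$, both layers are described in Corollary~\ref{curves}.
\end{itemize}
Ties left by these rules are settled by Theorem~\ref{recursion}. As in \cite{Lee}, we do not give a closed solution of the finite problem on the Grassmannian.

One would like a formula for all $P$ that involves no search. Theorem~\ref{hard} shows that no such formula can be evaluated in polynomial time unless $\mathrm{NP}=\mathrm{ZPP}$. This holds already for $r=4$, $n=2$, $e=3$, where the Grassmannian is a point.

Under \eqref{special}, Lee also studied the dependence on $d$, $K$-stability and regularity. We treat all three for every $P$. Theorem~\ref{stabilize} shows that the entire Hesselink stratification is independent of $d\gg0$. This was expected in \cite[after Theorem 5.5]{Lee} and proved for hypersurfaces in \cite[Theorem 3.1]{Lee2}. Theorems~\ref{Kstab} and~\ref{reg} give numerical criteria for $K$-semistability and for maximal regularity.

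\section{Preliminaries}
We order $\mathbb{Q}[t]$ by the values at $t\gg0$. For a polynomial $f$, possibly with vector coefficients, $[f]_j$ is the coefficient of $t^j$ and $[f]_{\geq j}$ is the sum of the terms of degree at least $j$. Note that $f\leq f'$ implies $[f]_{\geq j}\leq[f']_{\geq j}$. A monomial $m$ has degree $|m|$ and exponent vector $\log m\in\mathbb{Z}^{r+1}$. The vector $\one_j$ has entries $1$ in positions $0,\ldots,j$ and $0$ elsewhere. We put $A_j=k[x_{j+1},\ldots,x_r]$ and $\pp=(x_{n+1},\ldots,x_r)\subset S$, and we write $P_I$ for the Hilbert polynomial of $S/I$. Set operations on monomial ideals refer to their sets of monomials.

\subsection{Admissible polynomials and lex-segment ideals}
A polynomial is \emph{admissible} if it is zero or the Hilbert polynomial of a closed subscheme of some projective space. By \cite{Macaulay,Gotzmann}, a polynomial $P$ of degree $n$ is admissible exactly when
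\begin{equation}\label{gotzmann}
P(t)=\sum_{j=0}^n\ \sum_{a=\mu_{j+1}}^{\mu_j-1}\binom{t-a+j}{j},\qquad \mu_j=b_j+\cdots+b_n,
\end{equation}
for integers $b_j\geq0$. These \emph{Gotzmann coefficients} are unique and can be read off from the top degree down. We have $b_n=e$ and $\mu_0=g_P$, and we set $b_j=0$ for $j>n$.

Let $L$ be the saturated lex-segment ideal with $P_L=P$, for $x_r>\cdots>x_0$. The monomials outside $L$ are the products of
\begin{equation}\label{lex}
x_{j+1}^a\,x_{j+2}^{b_{j+1}}\cdots x_{n+1}^{b_n}\qquad(0\leq j\leq n,\ 0\leq a<b_j)
\end{equation}
with monomials in $x_0,\ldots,x_j$. If $P_I=P$, then $\dim(S/I)_d\geq\dim(S/L)_d$ for all $d$. Indeed, Macaulay's theorem gives a lex-segment ideal with the Hilbert function of $I$, and its saturation is $L$.

The next fact is known; see \cite{Dellaca}.

\begin{lemma}\label{module}
If a finitely generated graded $S$-module is generated in degrees at most $a$ and has Hilbert polynomial $H$, then $H(t+a)$ is admissible.
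\end{lemma}
\begin{proof}
Disjoint unions show that a sum of admissible polynomials is admissible. If $G$ is admissible, so is $\nabla G(t)=G(t)-G(t-1)$, by a general hyperplane section. Hence $G(t+1)=G(t)+(\nabla G)(t+1)$ is admissible, by induction on the degree. Now filter the module by cyclic modules generated in degrees at most $a$.
\end{proof}

\subsection{State polytopes and the Hesselink stratification}
For a monomial ideal $I$, put
\[
v_I(d)=\sum_{m\notin I,\ |m|=d}\log m .
\]
For $d\gg0$ this is a vector of polynomials in $d$, which we denote by $v_I=(v_{I,0},\ldots,v_{I,r})$.

The fixed points of the diagonal torus $T\subset\mathrm{SL}_{r+1}$ on $\HH$ are the saturated monomial ideals, and there are finitely many of them. In the $d$-th embedding such an ideal has weight
\[
\chi_I(d)=\frac{dP(d)}{r+1}\one_r-v_I(d),\qquad\text{and}\qquad\|\chi_I(d)\|^2=\|v_I(d)\|^2-\frac{d^2P(d)^2}{r+1}.
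\]
For $y\in\HH$, let $F(y)$ be the set of fixed points in $\overline{Ty}$. It does not depend on $d$. The state polytope of $y$, that is, the convex hull of the weights occurring in its Pl\"ucker vector, is the convex hull of the $\chi_I(d)$ with $I\in F(y)$ \cite{BM}. For a nonempty set $F$ of fixed points, let $\beta_F(d)$ be the point of $\mathrm{conv}\{\chi_I(d):I\in F\}$ nearest to the origin.

By \cite{Kempf}, the Kempf index of $y$ is the maximum of $\|\beta_{F(\phi y)}(d)\|$ over $\phi\in\mathrm{SL}_{r+1}$; see also \cite[Theorem 2.1]{Lee}. A maximizing vector $\beta_{F(\phi y)}(d)$, taken up to permutation of its entries, labels the stratum of $y$. The label $0$ corresponds to the semistable locus.

\begin{theorem}\label{stabilize}
For every $P$, the partition of $\HH$ into the semistable locus and the Hesselink strata is the same for all $d\gg0$. So is the ordering of the strata by Kempf index.
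\end{theorem}
\begin{proof}
Replace $\chi_I(d)$ by its polynomial and let $d$ be real. Then each $\beta_F$ is a semialgebraic function of $d$. Consider the finitely many conditions
\[
\beta_F(d)=0,\qquad\|\beta_F(d)\|\leq\|\beta_{F'}(d)\|,\qquad\beta_F(d)=\pi\beta_{F'}(d),
\]
where $\pi$ is a permutation. Each defines a semialgebraic subset of $\mathbb{R}$, so its truth value is constant for $d\gg0$. These truth values and the sets $F(\phi y)$ determine the partition and the ordering.
\end{proof}

A monomial ideal is \emph{strongly stable} if it contains $mx_j$ whenever it contains $mx_i$ and $i<j$. The first step of the next proof is \cite[Theorem 2.2]{Lee}.

\begin{lemma}\label{borel}
Let $d\geq g_P$. The worst unstable locus with respect to $d$ is the disjoint union of the orbits of those strongly stable fixed points $I$ which maximize $\|v_I(d)\|$ among all fixed points. These orbits are closed.
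\end{lemma}
\begin{proof}
Let $M=\max_I\|\chi_I(d)\|$. Every state polytope lies in the ball of radius $M$. By strict convexity, its distance from the origin is $M$ only if it is a single point. So the points of largest index form the orbits of the fixed points $I$ with $\|\chi_I(d)\|=M$.

Permute the variables so that the entries of $\chi_I(d)$ are nondecreasing. We claim that $I$ is then strongly stable. Fixed points and their weights do not depend on the field, so we may assume $k=\mathbb{C}$. For $i<j$, the substitution $x_i\mapsto x_i+x_j$ adds to the Pl\"ucker vector of $I$ terms of weights $\chi_I(d)+s\log(x_j/x_i)$ with $s\geq1$. These weights have norm greater than $M$, so the terms vanish. Thus the substitution preserves $I$, which proves the claim. It also shows that $M>0$, since otherwise $I_d$ would be a nonzero proper subrepresentation of $S_d$.

Over any $k$, a strongly stable ideal is Borel-fixed. Its orbit is therefore closed and contains only one Borel-fixed point.
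\end{proof}

\begin{definition}
A \emph{worst ideal} is a saturated strongly stable ideal $I$ with $P_I=P$ for which the polynomial $\|v_I\|^2$ is largest among all monomial ideals with Hilbert polynomial $P$.
\end{definition}

By Lemma~\ref{borel}, the worst ideals represent the orbits of worst unstable points, each exactly once. They do not depend on $k$.

\subsection{Layers and skeleta}
Let $I\neq0$ be a monomial ideal. For $0\leq j\leq r$, let $I^{(j)}\subset S$ be obtained by setting $x_0=\cdots=x_j=1$ in the generators of $I$. For $j<r$, the $j$-th \emph{layer} of $I$ is
\[
D_j(I)=\{\text{monomials of }A_j\text{ in }I^{(j+1)}\setminus I^{(j)}\}.
\]
We call $I$ \emph{layered} if $I=I^{(0)}$ and all its layers are finite. These are the saturated weakly stable ideals of \cite{CS}. A saturated strongly stable ideal is layered: its generators do not involve $x_0$, and $mx_{j+1}^a\in I^{(j)}$ implies $m(x_{j+1},\ldots,x_r)^a\subset I^{(j)}$.

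The \emph{$j$-cone} of $m$ is the set of products of $m$ with monomials in $x_0,\ldots,x_j$. The set $I^{(j+1)}\setminus I^{(j)}$ is the disjoint union of the $j$-cones of the elements of $D_j(I)$. Hence a layered ideal satisfies
\begin{equation}\label{formula}
\begin{split}
P_I&=\sum_j\sum_{m\in D_j(I)}\binom{t-|m|+j}{j},\\
v_I&=\sum_j\sum_{m\in D_j(I)}\left[\binom{t-|m|+j}{j}\log m+\binom{t-|m|+j}{j+1}\one_j\right].
\end{split}
\end{equation}
If $P_I=P$, then $I^{(n+1)}=S$, $|D_n(I)|=e$ and $\sqrt I=\pp$. The layers of $L$ are listed in \eqref{lex}.

\begin{definition}
For $0\leq j\leq n+1$, a \emph{$j$-skeleton} is a layered ideal $K$ with $K=K^{(j)}$ and $[P-P_K]_{\geq j}=0$. The index $j$ is part of the data. A \emph{completion} of $K$ is a $0$-skeleton $I$ with $I^{(j)}=K$.

If $K$ is a $(j+1)$-skeleton, a \emph{refinement} of $K$ is a $j$-skeleton $K'$ with $K'^{(j+1)}=K$, and we put
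\[
N(K)=j!\,[P-P_K]_j\in\mathbb{Z},\qquad\hat v_K=[v_K]_{\geq j+1}+N(K)\frac{t^{j+1}}{(j+1)!}\one_j .
\]
For a $0$-skeleton we put $\hat v_K=v_K$.
\end{definition}

The $0$-skeleta are the layered ideals with Hilbert polynomial $P$, and $S$ is the only $(n+1)$-skeleton. The refinements of a $(j+1)$-skeleton $K$ correspond to the sets of $N(K)$ monomials of $K\cap A_j$ whose removal leaves an ideal of $A_j$. There are finitely many such sets. By \eqref{formula}, every $0$-skeleton $I$ satisfies
\begin{equation}\label{truncate}
[v_I]_{\geq j}=\hat v_{I^{(j)}}.
\end{equation}
Building ideals in this order is the principle behind the known algorithms that list strongly stable ideals; see \cite{MN}.

\section{Worst Unstable Hilbert Points by Recursion on the Layers}
A choice of the upper layers may leave no room for the lower ones. The next lemma detects this in advance. Let $\rho(K)$ be the largest degree of a minimal generator of $K$. Call a skeleton $K$ \emph{extendable} if $(P-P_K)(t+\rho(K))$ is admissible.

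\begin{lemma}\label{extend}
A skeleton has a completion if and only if it is extendable. Moreover, let $u$ be a minimal generator of a $(j+1)$-skeleton $K$, and suppose that $(P-P_K)(t+|u|)$ is admissible. Then $K$ has a completion $I$ with $K\setminus I\subset u\,k[x_0,\ldots,x_{j+1}]$.
\end{lemma}
\begin{proof}
If $I$ is a completion of $K$, then Lemma~\ref{module}, applied to $K/I$, shows that $K$ is extendable. It remains to prove the last assertion.

Let $L'$ be the saturated lex-segment ideal with $P_{L'}(t)=(P-P_K)(t+|u|)$, or $L'=S$ if this polynomial is zero. Its degree is at most $j$, so $L'$ contains $x_{j+2},\ldots,x_r$ and $L'^{(j+1)}=S$. Let $I$ be generated by $uL'$ and the minimal generators of $K$ other than $u$. All minimal generators of $K$ lie in $A_{j+1}$, so none of them except $u$ divides a monomial of $u\,k[x_0,\ldots,x_{j+1}]$. Therefore $K\setminus I^{(i)}=u\,(S\setminus L'^{(i)})$ for $i\leq j+1$. It follows that $I^{(j+1)}=K$, that $D_i(I)=uD_i(L')$ for $i\leq j$, and that $P_I=P$.
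\end{proof}

Let $\nu(m)$ be the degree of a monomial $m$ in $x_{n+1},\ldots,x_r$, and put $\tau_I=\sum_{i>n}v_{I,i}$. Suppose that two $0$-skeleta satisfy $I^{(j+1)}=I'^{(j+1)}$. Then $v_{I'}-v_I$ has degree at most $j$ and its entries sum to zero. Also $v_{I'}+v_I=\frac{2e\,t^{n+1}}{(n+1)!}\one_n+O(t^n)$. The inner product of these two vectors gives
\begin{equation}\label{first}
\|v_{I'}\|^2-\|v_I\|^2=\frac{2e\,t^{n+1}}{(n+1)!}(\tau_I-\tau_{I'})+O(t^{n+j}).
\end{equation}

\begin{definition}
The \emph{score} of a $j$-skeleton $K$ is $[\,\|\hat v_K\|^2]_{\geq n+j+1}$ if $j\geq1$, and $\|v_K\|^2$ if $j=0$. Put $\mathcal{W}_{n+1}=\{S\}$. For $j=n,\ldots,0$, take all extendable refinements of members of $\mathcal{W}_{j+1}$, and let $\mathcal{W}_j$ consist of those with the largest score.
\end{definition}

\begin{theorem}\label{recursion}
For every $P$, the worst ideals are exactly the strongly stable members of $\mathcal{W}_0$. If $I$ is a worst ideal, then $I^{(n)}$ minimizes $\sum_{m\in D_n(K)}|m|$ among all extendable $n$-skeleta $K$.
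\end{theorem}
\begin{proof}
Let $I$ be a $0$-skeleton and $j\geq1$. By \eqref{truncate}, $v_I-\hat v_{I^{(j)}}$ has degree less than $j$, while $v_I$ and $\hat v_{I^{(j)}}$ have degree $n+1$. So the score of $I^{(j)}$ is $[\,\|v_I\|^2]_{\geq n+j+1}$. By Lemma~\ref{extend}, the extendable $j$-skeleta are exactly the ideals $I^{(j)}$.

Truncation preserves the order. Descending induction therefore shows that, for $j\geq1$, the set $\mathcal{W}_j$ consists of the $I^{(j)}$ for which $[\,\|v_I\|^2]_{\geq n+j+1}$ is largest among all $0$-skeleta. Likewise $\mathcal{W}_0$ consists of the $0$-skeleta with largest $\|v_I\|^2$. Worst ideals exist and are $0$-skeleta, so the first assertion follows. The second follows from \eqref{first} with $j=n$, because $n!\,[\tau_I]_n=\sum_{m\in D_n(I)}|m|$.
\end{proof}

\section{A Greedy Rule for the Layers}
We now replace the search in Theorem~\ref{recursion} by sorting, where this is possible.

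\begin{definition}
Let $K$ be a $(j+1)$-skeleton with $N(K)\geq0$. The \emph{weight} of a monomial $m$ is the polynomial
\[
w_K(m)=|m|\,\hat v_{K,0}-\langle\hat v_K,\log m\rangle .
\]
A set $D$ of $N(K)$ monomials of $K\cap A_j$ is \emph{light} if $w_K(m)\leq w_K(m')$ for all $m\in D$ and $m'\in(K\cap A_j)\setminus D$. A completion $I$ of $K$ is \emph{light} if $D_i(I)$ is light for $I^{(i+1)}$ for every $i\leq j$.
\end{definition}

The weight is additive on products and has no terms of degree at most $j$. By symmetry, $w_K(x_i)=0$ for $i\leq j$. Suppose that a monomial outside $K$ has a larger exponent in $x_i$ than in $x_0$. Exchanging the two exponents gives another monomial outside $K$. Hence $v_{K,0}\geq v_{K,i}$, and so
\[
w_K(x_i)\geq N(K)\frac{t^{j+1}}{(j+1)!}\qquad(i>j).
\]
If $N(K)>0$, the weight can thus be refined to a monomial order on $A_j$, which is a well-order. Consequently light sets exist, and the removal of any light set leaves an ideal. Both statements are trivial if $N(K)=0$.

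\begin{theorem}\label{greedy}
Let $I$ be a worst ideal and $0\leq j\leq n$. If $K=I^{(j+1)}$ has a light completion $I'$, then $D_j(I)$ is light and $\|[v_I]_j\|\geq\|[v_{I'}]_j\|$. In particular, $D_0(I)$ is light for every $P$.
\end{theorem}
\begin{proof}
Write $w=w_K$ and $\hat v=\hat v_K$. The weight attains its minimum $\theta$ on $I'$ at some generator $u$. For $i\leq j$, let $u_i$ be obtained from $u$ by setting $x_0=\cdots=x_i=1$. Then $u_i\in I'^{(i)}\cap A_i$ and $w(u_i)=\theta$. Since $D_i(I')$ is light, each of its elements $m$ satisfies $w_{I'^{(i+1)}}(m)\leq w_{I'^{(i+1)}}(u_i)$. Truncating and using \eqref{truncate}, we get $w(m)\leq\theta$. Thus
\[
w\geq\theta\text{ on }I',\qquad w\leq\theta\text{ on }K\setminus I'.
\]

Put $E=\langle\hat v,v_{I'}-v_I\rangle$. Both $I$ and $I'$ lie in $K$, and they have the same Hilbert polynomial. The weight takes only finitely many values on $K\setminus I$ and on $K\setminus I'$. For $d\gg0$ we therefore have
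\begin{equation}\label{exchange}
E(d)=\sum_{m\in I\triangle I',\ |m|=d}\big|w(m)(d)-\theta(d)\big|\geq0,
\end{equation}
where $\triangle$ is the symmetric difference. Since $I$ is a worst ideal,
\[
0\geq\|v_{I'}\|^2-\|v_I\|^2=2E+\|v_{I'}-\hat v\|^2-\|v_I-\hat v\|^2 .
\]
The vectors $v_I-\hat v$ and $v_{I'}-\hat v$ have degree at most $j$. This gives the asserted inequality, and it also gives $E=O(t^{2j})$.

Suppose that $D_j(I)$ is not light. Then $w(m)>w(m')$ for some $m\in D_j(I)$ and $m'\in I^{(j)}$. If $w(m)>\theta$, the $j$-cone of $m$ lies in $I'\setminus I$. Otherwise $w(m')<\theta$, and the $j$-cone of $m'(x_0\cdots x_j)^a$ lies in $I\setminus I'$ for large $a$. In either case, $w-\theta$ is a fixed polynomial of degree at least $j+1$ on a $j$-cone inside $I\triangle I'$. By \eqref{exchange}, $\deg E\geq2j+1$, which is a contradiction.

Finally, for $j=0$ any light set gives a light completion.
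\end{proof}

A sequence of light choices can stop early only at a skeleton with $N(K)<0$. The next estimate limits this possibility.

\begin{lemma}\label{room}
If $K$ is a $j$-skeleton and $1\leq j\leq n$, then $N(K)\geq b_{j-1}-\binom{\mu_j}{2}$.
\end{lemma}
\begin{proof}
For $i\in\{j,j+1\}$, regard $K^{(i)}$ and $L^{(i)}$ as ideals of $k[x_i,\ldots,x_r]$. Let $F_i(z)$ be the Hilbert series of the quotient by $K^{(i)}$ minus that of the quotient by $L^{(i)}$. Both quotients have Hilbert polynomial $\nabla^iP$, and $L^{(i)}$ is a saturated lex-segment ideal or the unit ideal. So $F_i$ is a polynomial with nonnegative coefficients. We have
\[
(1-z)F_j(z)=F_{j+1}(z)+\sum_{m\in D_j(K)}z^{|m|}-\sum_{a=\mu_{j+1}}^{\mu_j-1}z^a .
\]
Differentiating at $z=1$ gives $F_j(1)\leq\binom{\mu_j}{2}$. The Hilbert series of $S/K$ exceeds that of $S/L^{(j)}$ by $F_j(z)/(1-z)^j$. Hence $N(K)=b_{j-1}-F_j(1)$.
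\end{proof}

\begin{corollary}\label{range}
Suppose that $b_{j-1}\geq\binom{b_j+\cdots+b_n}{2}$ for $1\leq j\leq n$. Then every layer of a worst ideal $I$ is light. Among the refinements $K'$ of $I^{(j+1)}$ given by light sets, $I^{(j)}$ maximizes $\|[\hat v_{K'}]_j\|$.
\end{corollary}
\begin{proof}
By Lemma~\ref{room}, any light choice can be continued to a light completion. Apply Theorem~\ref{greedy} and \eqref{truncate}.
\end{proof}

For curves no inequality is needed. Let $P=et+1-g$. For a monomial ideal $J\subset A_1$ of colength $e$, let $\alpha_J$ be the least degree of an element of $J$, and put
\[
\sigma_J=\sum_{m\in A_1\setminus J}\log m,\qquad N_J=\sum_{m\in A_1\setminus J}|m|-(e+g-1).
\]

\begin{corollary}\label{curves}
Let $I$ be a worst ideal for $P=et+1-g$, and let $J=I^{(1)}\cap A_1$.
\begin{itemize}
\item[a)] $N_J$ is the least nonnegative value taken on monomial ideals of colength $e$.
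\item[b)] Among the ideals with this value, $J$ maximizes
\[
\|\sigma_J\|^2+e\sum_{m\in A_1\setminus J}|m|^2-eN_J\alpha_J .
\]
\item[c)] Among the monomials $x_1^au$ with $u\in J$ and $|u|=\alpha_J$, the layer $D_0(I)$ consists of $N_J$ with the smallest values of $aN_J-\langle\sigma_J,\log u\rangle$.
\end{itemize}
If $\HH$ contains an arithmetically Cohen--Macaulay curve, then every worst unstable curve is an arithmetically Cohen--Macaulay cone.
\end{corollary}
\begin{proof}
By \eqref{formula}, $P-P_{SJ}=N_J$. So $SJ$ is extendable exactly when $N_J\geq0$, and a) follows from Theorem~\ref{recursion}. For a monomial $u\in A_1$ we have
\[
w_{SJ}(x_1^au)=|u|\,\hat v_{SJ,0}+\big(aN_J-\langle\sigma_J,\log u\rangle\big)t,
\]
and $\hat v_{SJ,0}$ has leading term $et^2/2$. So the light sets are the sets in c), and c) follows from Theorem~\ref{greedy}.

For b), take any $J$ with the least $N_J\geq0$, and a light completion of $SJ$. Its vector $v$ and its polynomial $\tau$ satisfy
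\[
\|v\|^2=\tfrac12(tP-\tau)^2+\tfrac12(v_0-v_1)^2+\sum_{i\geq2}v_i^2 .
\]
By \eqref{formula}, $v_0-v_1=N_Jt+O(1)$, the last sum is $\|\sigma_J\|^2t^2+O(t)$, and
\[
\tau=\sum_{m\in A_1\setminus J}|m|(t+1-|m|)+N_J\alpha_J .
\]
So the coefficients of $t^4$ and $t^3$ in $\|v\|^2$ do not depend on the choice of $J$. The coefficient of $t^2$ is the expression in b) plus a constant.

Finally, an Artinian reduction of an arithmetically Cohen--Macaulay curve in $\HH$ has an initial ideal $J'$ with $N_{J'}=0$. Then $N_J=0$ by a), so $I=SJ$.
\end{proof}

\begin{example}
Let $r=3$ and $e=\binom{l+1}{2}+h$ with $0\leq h\leq l$. Suppose that
\[
N=2\binom{l+1}{3}+hl-e+1-g\geq0 .
\]
Condition a) and strong stability force $J=(x_2,x_3)^{l+1}+(x_2^{l-i}x_3^i:h\leq i\leq l)$. The layer $D_0$ consists of $N$ monomials $x_1^ax_2^{l-i}x_3^i$, $h\leq i\leq l$, with the smallest values of $aN+h(l-h+1)i$. Thus the only worst ideal for $3t+1$ is $(x_2,x_3)^2$. The only one for $4t+1$ is $(x_3^2,\,x_1x_2x_3,\,x_2^2x_3,\,x_2^3)$.
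\end{example}

\section{Worst Unstable Points between Two Infinitesimal Neighborhoods}
Put $c=r-n$. There are unique integers $l\geq1$ and $h$ with
\[
e=\binom{c+l-1}{c}+h,\qquad0\leq h<\binom{c+l-1}{l}=\dim(A_n)_l .
\]

\begin{definition}
An ideal $I$ is \emph{compressed} if $\pp^{l+1}\subset I\subset\pp^l$. Put
\[
R(t)=(P-P_{\pp^l})(t+l)-h\binom{t+n}{n}.
\]
For a subspace $W\subset(A_n)_l$ of codimension $h$ spanned by monomials, put $K_W=\pp^{l+1}+SW$, and let $\log W$ be the sum of the exponent vectors of these monomials.
\end{definition}

The ideals $K_W$ are the compressed $n$-skeleta, and $(P-P_{K_W})(t+l)=R(t)$.

\begin{theorem}\label{sandwich}
The following conditions are equivalent.
\begin{itemize}
\item[i)] $R$ is admissible.
\item[ii)] Some homogeneous ideal $I$ with $P_I=P$ is compressed.
\item[iii)] Every worst ideal is compressed.
\end{itemize}
If they hold, every worst ideal $I$ has $I^{(n)}=K_W$ for some $W$ that maximizes $\|\log W\|$.
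\end{theorem}

By \cite[Theorem 2.2]{Lee}, the last condition says that $W$ has maximal Kempf index in its Grassmannian.

\begin{proof}
Clearly iii) implies ii). Under ii), $\pp^l/I$ is a $k[x_0,\ldots,x_n]$-module of rank $h$ generated in degree $l$. Some $h$ of its generators span a free submodule. Lemma~\ref{module}, applied to the quotient by this submodule, gives i).

Assume i). Every $K_W$ has a compressed completion, for any index at most $n$ for which it is a skeleton. For index $0$ there is nothing to prove. Otherwise, apply Lemma~\ref{extend} to a monomial $u\in W$; only monomials with $\nu=l$ are removed.

Suppose that a worst ideal $I$ is not compressed. Let $j\leq n$ be the largest index for which $I^{(j)}$ is not compressed, and let $K=I^{(j+1)}$. We claim that $K$ has a compressed completion $I'$. The preceding paragraph settles the case $j=n$ and the case where $K$ is some $K_W$.

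In the remaining case, $K$ is compressed and has a minimal generator involving one of $x_0,\ldots,x_n$. That generator has $\nu=l$ and degree at least $l+1$, whereas every minimal generator with $\nu>l$ has degree $l+1$. So $K$ has a minimal generator $u$ with $\nu(u)=l$ and $|u|=\rho(K)$. As $K$ has the completion $I$, it is extendable. Lemma~\ref{extend}, applied to $u$, proves the claim, because $j+1\leq n$.

We have $\nu\geq l$ on $I'$ and $\nu\leq l$ outside $I'$. For $d\gg0$ this gives
\[
\tau_I(d)-\tau_{I'}(d)=\sum_{m\in I\triangle I',\ |m|=d}|\nu(m)-l| .
\]
Since $I^{(j)}$ is not compressed, some $j$-cone with $\nu>l$ is disjoint from $I$, or some $j$-cone with $\nu<l$ lies in $I$. So the sum is at least a positive multiple of $d^j$. By \eqref{first}, $\|v_{I'}\|^2>\|v_I\|^2$. This contradiction proves iii).

For the last assertion, let $I$ and $I'$ be compressed $0$-skeleta. Then $\tau_I=\tau_{I'}$, so $v_I-v_{I'}$ is orthogonal to $\hat v_S$, which is a multiple of $\one_n$. Hence
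\[
\|v_I\|^2-\|v_{I'}\|^2=\|v_I-\hat v_S\|^2-\|v_{I'}-\hat v_S\|^2 .
\]
A worst ideal therefore maximizes $\|[v_I]_n\|$ among compressed $0$-skeleta. Let $I^{(n)}=K_W$. By \eqref{formula}, the first $n+1$ entries of $[v_I]_n$ depend only on the degrees of the elements of $D_n(I)$ and, if $n\geq1$, on $N(K_W)$. These do not depend on $W$. The other entries are those of $-\log W/n!$, shifted by a common constant independent of $W$. The entries of $\log W$ have a fixed sum, and every $W$ occurs. The assertion follows.
\end{proof}

For constant $P$ we have $R=0$, and we recover the first half of Theorem~\ref{lee}. For $P=et+1-g$, condition i) holds whenever $g\leq e-r$. Indeed, $\sum_{m\in D_1(K_W)}|m|\geq2(e-1)-(r-1)$, so the constant $R$ is at least $e-r-g$. This covers the Hilbert polynomial of every nondegenerate smooth curve with $H^1(\mathcal{O}(1))=0$. The next corollary extends the second half of Theorem~\ref{lee}.

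\begin{corollary}\label{divisor}
Let $n=r-1$. Then $R$ has Gotzmann coefficients $b_0,\ldots,b_{r-2}$. If $R=0$, the only worst ideal is $(x_r^e)$. Otherwise the worst ideals are exactly the ideals $x_r^e(x_r,I')$, where $I'\subset k[x_0,\ldots,x_{r-1}]$ is a worst ideal for $R$.
\end{corollary}
\begin{proof}
Here $l=e$ and $h=0$, so the first assertion follows from \eqref{gotzmann}. By Theorem~\ref{sandwich}, every worst ideal has the form $I=x_r^e(x_r,I')$ with $P_{I'}=R$. Such an ideal is saturated and strongly stable exactly when $I'$ is. We have
\[
v_I(t)=v_{(x_r^e)}(t)+\big(v_{I'}(t-e),\,eR(t-e)\big).
\]
The first $r$ entries of $v_{(x_r^e)}$ are equal, and the entries of $v_{I'}$ sum to $tR$. So $\|v_I(t)\|^2-\|v_{I'}(t-e)\|^2$ does not depend on $I'$.
\end{proof}

\section{An Application of Mitsui's Prime Number Theorem}
Outside the range of the greedy rule, the worst ideals depend on the arithmetic of the coefficients of $P$. In this section $r=4$, $n=2$ and $e=3$, so that $\pp=(x_3,x_4)$, $l=2$ and $h=0$. For integers $0\leq a_1\leq a_2\leq a_3$, put
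\[
I_a=\pp^3+(x_2^{a_1}x_4^2,\ x_2^{a_2}x_3x_4,\ x_2^{a_3}x_3^2).
\]
By \eqref{formula}, $P_{I_a}=P_{\pp^2}+\sum_i\sum_{0\leq b<a_i}(t-1-b)$.

\begin{lemma}\label{triples}
Let $p_1>2(3p_2-p_1^2)$. Suppose that the set $\mathcal{A}$ of triples $a$ as above with $\sum a_i=p_1$ and $\sum a_i^2=p_2$ is nonempty. Then the only worst ideal for
\[
P=P_{\pp^2}+p_1t-\tfrac12(p_1+p_2)
\]
is $I_a$, where $a$ is the element of $\mathcal{A}$ with the largest product $a_1a_2a_3$.
\end{lemma}
\begin{proof}
For $a\in\mathcal{A}$, the ideal $I_a$ is compressed and has Hilbert polynomial $P$. Also $\sum_{i<j}(a_i-a_j)^2=3p_2-p_1^2$, so $p_1>0$. By Theorem~\ref{sandwich}, a worst ideal $I$ is compressed. Hence $I^{(2)}=\pp^2$ and $I^{(1)}=I_a$ for some $a$ with $\sum a_i=p_1$. Moreover $\sum a_i^2-p_2=2|D_0(I)|\geq0$.

Put $Q=P-P_{\pp^2}$ and $z=v_I-v_{\pp^2}$. Then $z_0+z_1+z_2=(t-2)Q$ and $z_3+z_4=2Q$. The first three entries of $v_{\pp^2}$ are equal, and so are the last two. Therefore, up to a polynomial that depends only on $P$, the value $\|v_I\|^2$ equals
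\begin{equation}\label{surface}
-(t-2)Qz_2+\tfrac32z_2^2+\tfrac12(z_0-z_1)^2+\tfrac12(z_3-z_4)^2 .
\end{equation}
This holds for every compressed $0$-skeleton. The polynomials $z_2$, $z_0-z_1$ and $z_3-z_4$ have degree at most $1$, and $[z_2]_1=\sum\binom{a_i}{2}$. So \eqref{surface} is $-p_1\sum\binom{a_i}{2}t^3+O(t^2)$. Maximality forces $\sum a_i^2=p_2$, and thus $I=I_a$ with $a\in\mathcal{A}$.

For such an ideal, $z_0=z_1$ and $z_3-z_4=2(a_3-a_1)t+O(1)$, while
\[
z_2=\sum_i\sum_{0\leq b<a_i}b(t-1-b).
\]
Up to polynomials determined by $p_1$ and $p_2$, this equals $-\frac13\sum a_i^3$, and hence $-a_1a_2a_3$. So the coefficient of $t^2$ in \eqref{surface} is
\[
p_1a_1a_2a_3+2(a_3-a_1)^2
\]
plus a constant. Since $0\leq2(a_3-a_1)^2<p_1$, it is largest when the product is largest. Finally, $p_1$, $p_2$ and the product determine $a$.
\end{proof}

Let $\omega$ be a primitive cube root of unity. We use the following case of Mitsui's theorem \cite{Mitsui}, in the form given in \cite[\S1.2]{Kai}. There are constants $\kappa,\kappa'>0$ such that, uniformly for convex open sets $C\subset\{z\in\mathbb{C}:|z|<X\}$,
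\begin{equation}\label{mitsui}
\sum_{\pi\in C}\log|\pi|^2=\kappa\,\mathrm{area}(C)+O\big(X^2\exp(-\kappa'\sqrt{\log X})\big),
\end{equation}
where $\pi$ runs over the prime elements of $\mathbb{Z}[\omega]$.

The next proof is modeled on the randomized reduction of subset sum to finding a divisor in an interval, usually attributed to Alon and Kilian (see \cite{AB}). We use the arguments of primes in place of their logarithms.

\begin{theorem}\label{hard}
Consider the following problem. The input is an admissible polynomial $P$ with leading term $\frac32t^2$, written in binary. The output is the list of exponent vectors of the minimal generators of a worst ideal for $\mathrm{Hilb}^P(\PP^4)$. This problem is NP-hard under zero-error randomized reductions. In particular, it has no polynomial-time algorithm unless $\mathrm{NP}=\mathrm{ZPP}$.
\end{theorem}
\begin{proof}
The partition problem is NP-complete \cite{GJ}. It asks whether given positive integers $\ell_1,\ldots,\ell_s$ satisfy $\sum\pm\ell_i=0$ for some signs. Put $B=\sum\ell_i$ and $\eta=1/(8sB)$.

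We first find $\pi_i\in\mathbb{Z}[\omega]$ such that $|\pi_i|^2$ is a rational prime greater than $3$ and
\begin{equation}\label{angle}
\Big|\arg\pi_i-\frac{\ell_i}{2B}\Big|<\eta .
\end{equation}
Take $\log X$ to be a sufficiently large constant multiple of $\log^2(1/\eta)$. Inside the sector \eqref{angle} of radius $X$, choose a parallelogram with sides parallel to $1$ and $\omega$ and with area of order $\eta^2X^2$. By \eqref{mitsui}, the proportion of prime elements among its lattice points is at least a constant times $1/\log X$. Only $O(X)$ prime elements of modulus less than $X$ fail the condition on $|\pi_i|^2$, and these are negligible. Random sampling and the primality test of \cite{AKS} therefore produce the $\pi_i$ in expected polynomial time.

Put $M=\prod|\pi_i|^2$. Choose $p_1\in\{6M+1,6M+2\}$ with $p_1\equiv\prod\pi_i$ modulo $1-\omega$, and put $p_2=(p_1^2+2M)/3$. The map $a\mapsto\zeta=a_1\omega+a_2\omega^2+a_3$ is a bijection from the integer triples with sum $p_1$ onto the class of $p_1$ modulo $1-\omega$. It satisfies
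\begin{gather*}
2|\zeta|^2=3\textstyle\sum a_i^2-p_1^2,\qquad3a_i=p_1+2\,\mathrm{Re}(\zeta\omega^{-i}),\\
27a_1a_2a_3=p_1^3-3p_1|\zeta|^2+2\,\mathrm{Re}\,\zeta^3 .
\end{gather*}
Thus $\sum a_i^2=p_2$ exactly when $|\zeta|^2=M$, and then all $a_i$ are positive.

Complex conjugation is trivial modulo $1-\omega$. By unique factorization, the elements of norm $M$ in the class of $p_1$ are therefore the products $\omega^b\prod\pi_i'$ with $\pi_i'\in\{\pi_i,\bar\pi_i\}$. In particular $\mathcal{A}\neq\emptyset$. Lemma~\ref{triples} applies, because $2(3p_2-p_1^2)=4M<p_1$.

For these elements, $\mathrm{Re}\,\zeta^3=M^{3/2}\cos3\psi$ with $\psi=\sum\pm\arg\pi_i$, and $|\psi|<5/8$. Permuting the $a_i$ does not change $\mathrm{Re}\,\zeta^3$. So the worst ideal $I_a$ corresponds to a choice of signs that minimizes $|\psi|$. By \eqref{angle}, this minimum is less than $1/(8B)$ if the partition problem has a solution, and greater than $3/(8B)$ if it has none. Given $a$, the two cases are distinguished in polynomial time by approximating $|\arg\zeta^3|=3|\psi|$.
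\end{proof}

\section{$K$-semistability and Maximal Regularity}
Recall the definition from \cite{Donaldson}. Let a test configuration have total weight $\varpi(d)$ on the degree $d$ sections of its central fiber, and let $H(d)$ be their dimension. Expand
\[
\frac{\varpi(d)}{dH(d)}=F_0+\frac{F_1}{d}+\cdots .
\]
A polarized scheme is $K$-semistable if $F_1\leq0$ for all its test configurations. The next theorem extends \cite[Theorem 6.1]{Lee}.

\begin{theorem}\label{Kstab}
Let $Y\subset\PP^r$ be represented by a worst unstable point. If $e\geq2$, or if $n\geq1$ and $b_{n-1}>0$, then $(Y,\mathcal{O}(1))$ is not $K$-semistable. In all other cases it is $K$-semistable, provided that $k=\mathbb{C}$.
\end{theorem}
\begin{proof}
We may assume that $Y$ is defined by a worst ideal $I$. Each $\lambda\in\mathbb{Z}^{r+1}$ gives a product test configuration with $\varpi=\langle\lambda,v_I\rangle$. Replacing $\lambda$ by $-\lambda$ changes the sign of $F_1$, so it suffices to find $\lambda$ with $F_1\neq0$.

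If $e\geq2$, take $\varpi=\tau_I$. By \eqref{formula}, $F_1=\frac1e\sum_{m\in D_n(I)}|m|\neq0$. If $e=1$ and $n\geq1$, then $D_n(I)=\{1\}$ and $|D_{n-1}(I)|=b_{n-1}$. Taking $\varpi=v_{I,n-1}-v_{I,n}$ gives $F_1=b_{n-1}$.

In the remaining cases, $Y_{\mathrm{red}}=\PP^n$ and the nilradical is zero or has support of dimension at most $n-2$. The reduction of a test configuration for $Y$ is a test configuration for $\PP^n$. Both are flat over $\mathbb{A}^1$. So, for $d\gg0$, the degree $d$ sections of the first central fiber surject onto those of the second, with a kernel of dimension $O(d^{n-2})$. All weights are $O(d)$, so the total weights differ by $O(d^{n-1})$. Hence the two configurations have the same $F_1$. Finally, $\PP^n$ is $K$-semistable because it has a K\"ahler metric of constant scalar curvature \cite{Donaldson2}.
\end{proof}

For regularity we use two known results. A saturated strongly stable ideal with Hilbert polynomial $P$ has regularity $g_P$ if and only if it equals $L$ \cite{MN}. If $n\leq r-2$, and if $b_0=0$ or $g_P\leq2$, then $L$ is the only saturated strongly stable ideal with Hilbert polynomial $P$ \cite[Theorem 1.1]{Staal}.

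\begin{theorem}\label{reg}
For every $P$, the following conditions are equivalent.
\begin{itemize}
\item[i)] Some worst ideal has the maximal regularity $g_P$.
\item[ii)] $L$ is the only worst ideal.
\item[iii)] Either $b_0=0$, or $b_0+\cdots+b_s\leq2$ for every $s\leq r-1$ with $b_s=0$.
\end{itemize}
\end{theorem}
\begin{proof}
Condition i) says that $L$ is a worst ideal. So it suffices to show that iii) implies ii), and that $L$ is not a worst ideal if iii) fails. We use induction on $r$.

Let $n=r-1$. If $R=0$, both ii) and iii) hold. Otherwise Corollary~\ref{divisor} replaces $(r,P)$ by $(r-1,R)$. It matches the lex-segment ideals and does not change iii).

Let $n\leq r-2$. Then iii) says that $b_0=0$ or $g_P\leq2$, and it implies ii) by \cite{Staal}. Suppose that $b_0>0$ and $g_P\geq3$. The layer $D_0(L)$ contains
\[
u=x_1^{b_0-1}x_2^{b_1}\cdots x_{n+1}^{b_n},\qquad|u|=g_P-1\geq2,
\]
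while $x_{n+2}\in L$. Put $v=v_L$ and $w=w_{L^{(1)}}$, so that $w(x_i)=[v_0-v_i]_{\geq1}$. By Theorem~\ref{greedy}, it is enough to show that $w(u)>w(x_{n+2})$.

Every monomial $m$ has $w(m)=\nu(m)\frac{e\,t^{n+1}}{(n+1)!}+O(t^n)$. This settles the case $\nu(u)\geq2$. Otherwise $n\geq1$ and $e=1$. Let $i<n$ be the largest index with $b_i>0$. Then $x_{i+1}x_{n+1}$ divides $u$. By \eqref{lex} and \eqref{formula},
\[
v_{n+2}=0,\qquad v_{n+1}=O(t^i),\qquad v_0-v_{i+1}=b_i\frac{t^{i+1}}{(i+1)!}+O(t^i).
\]
Hence $w(u)-w(x_{n+2})\geq w(x_{i+1})-[v_{n+1}]_{\geq1}>0$.
\end{proof}

For $r\geq2$ and the polynomials \eqref{special}, condition iii) says that $p\leq2$, or that $r=2$ and $\gamma\neq0$. This is the criterion found at the end of \cite{Lee}.

\begin{thebibliography}{99}

\bibitem{AKS}
{\sc Agrawal, M., Kayal, N., and Saxena, N.}
PRIMES is in P.
{\em Ann. of Math. (2) 160} (2004), 781--793.

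\bibitem{AB}
{\sc Arora, S., and Barak, B.}
{\em Computational complexity: a modern approach}.
Cambridge University Press, 2009.

\bibitem{BM}
{\sc Bayer, D., and Morrison, I.}
Standard bases and geometric invariant theory. I. Initial ideals and state polytopes.
{\em J. Symbolic Comput. 6} (1988), 209--217.

\bibitem{CS}
{\sc Caviglia, G., and Sbarra, E.}
Characteristic-free bounds for the Castelnuovo--Mumford regularity.
arXiv:math/0310122.

\bibitem{Dellaca}
{\sc Dellaca, R.}
Gotzmann regularity for globally generated coherent sheaves.
arXiv:1410.8612.

\bibitem{Donaldson}
{\sc Donaldson, S.~K.}
Scalar curvature and stability of toric varieties.
{\em J. Differential Geom. 62} (2002), 289--349.

\bibitem{Donaldson2}
{\sc Donaldson, S.~K.}
Lower bounds on the Calabi functional.
{\em J. Differential Geom. 70} (2005), 453--472.

\bibitem{GJ}
{\sc Garey, M.~R., and Johnson, D.~S.}
{\em Computers and intractability}.
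W. H. Freeman, 1979.

\bibitem{Gotzmann}
{\sc Gotzmann, G.}
Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes.
{\em Math. Z. 158} (1978), 61--70.

\bibitem{Hesselink}
{\sc Hesselink, W.~H.}
Uniform instability in reductive groups.
{\em J. Reine Angew. Math. 303/304} (1978), 74--96.

\bibitem{Kai}
{\sc Kai, W.}
Notes on Mitsui's Prime Number Theorem with Siegel zeros.
arXiv:2209.11816.

\bibitem{Kempf}
{\sc Kempf, G.~R.}
Instability in invariant theory.
{\em Ann. of Math. (2) 108} (1978), 299--316.

\bibitem{Lee}
{\sc Lee, C.}
Worst unstable points of a Hilbert scheme.
arXiv:1512.06717.

\bibitem{Lee2}
{\sc Lee, C.}
Instability and singularity of projective hypersurfaces.
{\em Proc. Amer. Math. Soc. 146} (2018), 5015--5023.

\bibitem{Macaulay}
{\sc Macaulay, F.~S.}
Some properties of enumeration in the theory of modular systems.
{\em Proc. London Math. Soc. (2) 26} (1927), 531--555.

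\bibitem{Mitsui}
{\sc Mitsui, T.}
Generalized prime number theorem.
{\em Japan. J. Math. 26} (1956), 1--42.

\bibitem{MN}
{\sc Moore, D., and Nagel, U.}
Algorithms for strongly stable ideals.
arXiv:1110.4080.

\bibitem{Murai}
{\sc Murai, S.}
Gotzmann monomial ideals.
{\em Illinois J. Math. 51} (2007), 843--852.

\bibitem{Staal}
{\sc Staal, A.~P.}
The ubiquity of smooth Hilbert schemes.
arXiv:1702.00080.

\end{thebibliography}
\end{document}
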